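# Separability thresholds and bound entanglement of a moving multi-photon Jaynes–Cummings model in mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact separability of a moving two-level atom in a mixed state, coupled to a thermal field by an $l$-photon transition. The initial state enters through one polarization $\varepsilon$. For every motion, detuning and $l$, the system is separable at all times if $|\varepsilon|\le 1/2$, and this threshold is sharp. This settles an alternative left open by Scheel et al. and disproves a published claim that bound entanglement arises there. In the resonant one-photon model we find the exact onset of entanglement whenever the atom is hotter than the field. For a mixed atom at resonance, entanglement is delayed when $l=1,2$, but for $l\ge3$ it appears at arbitrarily short times once $|\varepsilon|>1/2$. Bound entanglement is impossible for $|\varepsilon|\le0.554$. For odd $l$ and $\sqrt3/2<|\varepsilon|<1$, it is produced by a suitable detuning and mode function.

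## 1. Introduction

Mixed-state entanglement is usually detected by partial transposition [1,2] and measured by the negativity [3]. Beyond dimension $2\times3$, however, a state with positive partial transpose (PPT) may be bound entangled [4]. For an atom and a field mode, zero negativity therefore does not show that entanglement is absent.

This difficulty runs through the work on the Jaynes–Cummings model (JCM) with a thermal field. Bose et al. [5] showed that a pure excited atom becomes entangled at any temperature. Scheel et al. [6] found the mixed atomic states for which the resonant one-photon model is PPT at all times. They left open whether it is then separable or bound entangled. Tan, Zhu and Zhang [7] included atomic motion, detuning and multi-photon transitions, and plotted the negativity for selected parameters. Quesada and Sanpera [8] constructed bound entangled states with the symmetry of the JCM. They also claimed that the thermal JCM generates bound entanglement at short times throughout the PPT regions of [6]. More recently, the states that thermal operations can entangle were characterized for two qubits [9], where PPT is decisive.

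In this paper we treat separability itself in the model of [7]. We give a necessary and sufficient criterion valid at every time, and derive from it sharp thresholds and onset times. The dynamical claim of [8] turns out to be false, although bound entanglement can be generated in another regime.

The main tool is an explicit separable decomposition built from gamma distributions. It extends the spin-coherent-state decomposition of rotationally invariant states [10] to states without that symmetry. Local filtering was applied to the JCM in [8]. Our entangled example follows the known link between separability and moment problems (see [11]), and its preparation uses the idea of ensemble control [12].

Section 2 presents the model and the evolved state. Section 3 gives the criterion and then treats the initial state, the atomic motion, the detuning and the transition photon number. Section 4 concludes.

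## 2. The moving multi-photon JCM

With $\hbar=1$, the Hamiltonian is

$$H=\omega_0S_z+\omega a^\dagger a+g[f(vt)]^l\,(a^{\dagger l}S_-+a^lS_+),\tag{1}$$

where $f$ is a real continuous mode function and $v$ is the atomic velocity. We define the detuning and the pulse area by

$$\Delta=\omega_0-l\omega,\qquad \tau(t)=g\int_0^t[f(vt')]^l\,dt'.$$

The operator $N=a^\dagger a+l(S_z+\frac12)$ is conserved. The Fock space splits into $l$ ladders, with photon numbers $j+nl$ for $j=0,\dots,l-1$. We work in one ladder and label its states by $n\ge0$. Up to a constant, $H$ acts on the doublet $\{|n-1,e\rangle,|n,g\rangle\}$ as

$$H_n=\tfrac{\Delta}{2}\sigma_z+\dot\tau(t)\,\Omega_n\sigma_x,\qquad \Omega_n=\sqrt{\frac{(j+nl)!}{(j+nl-l)!}}\quad(n\ge1).\tag{2}$$

Let $U(t)$ be the time-ordered propagator. (The operator $\exp(-i\int H\,dt)$ used in [7] agrees with it at resonance or for constant coupling, but not in general.) Write $\sin^2(\theta_n/2)$ for the transition probability in doublet $n$, and put $\theta_0=0$. At resonance, $\theta_n=2\tau\Omega_n$.

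The field is initially thermal with mean photon number $m>0$, and the atom is in the state $C_e|e\rangle\langle e|+C_g|g\rangle\langle g|$. Set

$$q=\frac{m}{m+1},\qquad \varepsilon=\frac{C_e-q^lC_g}{C_e+q^lC_g},\qquad r=|\varepsilon|,\qquad \eta=1-r .\tag{3}$$

At resonance, $\varepsilon>0$ means that the atom is hotter than the field or inverted.

The initial state is proportional to $q^N(1+2\varepsilon S_z)$. Since $U$ commutes with $N$,

$$\rho(t)\propto q^{N/2}R\,q^{N/2},\qquad R=U(1+2\varepsilon S_z)U^\dagger .$$

The filter $q^{N/2}$ is a product of an atomic operator and a field operator. Diagonal phase changes of the field make all coherences nonnegative. With $z_n=\varepsilon\cos\theta_n$, the nonzero entries of $R$ are then

$$\begin{aligned}
\alpha_n&=\langle n,g|R|n,g\rangle=1-z_n,\qquad \beta_n=\langle n,e|R|n,e\rangle=1+z_{n+1},\\
c_n&=\langle n,g|R|n-1,e\rangle=\sqrt{r^2-z_n^2},
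\end{aligned}\tag{4}$$

together with the transposed coherences.

A state is separable if it is a trace-norm limit of mixtures of product states. Let $R_K$ be the restriction of $R$ to the levels $0,\dots,K$ of a ladder. Truncation is local, the filter is invertible on each truncation, and the truncated states converge. Hence $\rho(t)$ is separable if and only if every $R_K$ in every ladder is separable.

## 3. Entanglement and separability of the bipartite system

The partial transpose of $R$ splits into blocks of size at most two. The negativity vanishes exactly when, in every ladder,

$$c_n^2\le\alpha_{n-1}\beta_n=(1-z_{n-1})(1+z_{n+1}),\qquad n\ge1.\tag{5}$$

We call (5) the PPT condition on link $n$. Separability is decided by the following criterion, which holds for any operator with this pattern of entries.

**Lemma 1.** *$R_K$ is separable if and only if there are vectors $x_n,y_n$ $(0\le n\le K)$ in a real Hilbert space with*

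$$\|x_n\|^2\le\alpha_n,\quad \|y_n\|^2\le\beta_n,\quad \langle x_n,y_k\rangle=\langle y_n,x_k\rangle,\quad \langle x_n,y_{n-1}\rangle\ge c_n .\tag{6}$$

This is a semidefinite program for a Gram matrix of size $2(K+1)$.

*Proof.* Suppose $R_K$ is a sum of projectors on vectors $(s_i|g\rangle+t_i|e\rangle)\otimes\sum_n\psi_{in}|n\rangle$. Then $x_n=(|s_i\psi_{in}|)_i$ and $y_n=(|t_i\psi_{in}|)_i$ satisfy (6).

Conversely, regard the Gram matrix as an operator, with $x_n$ labelling $|n,g\rangle$ and $y_n$ labelling $|n,e\rangle$. It is positive and invariant under transposition of the atom. Kraus et al. [13] proved that every such operator on $\mathbb C^2\otimes\mathbb C^{K+1}$ is separable.

Averaging over the local rotations $e^{i\phi(n+S_z)}$ deletes all entries other than those in (4). Reversing the sign of all field levels from $n$ upwards changes only the sign of the $n$th coherence. Mixing with this image therefore lowers that coherence to $c_n$. Adding diagonal product states raises the populations to $\alpha_n,\beta_n$. Each step preserves separability. ∎

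### The initial state

Let $r_0=0.5549\ldots$ be the root in $(0,1)$ of $(1-r)(1-r^2)=r^2$.

**Theorem 1.** *Let $l$, $\Delta$, the motion and the time be arbitrary.*

*(a) If $r\le1/2$, then $\rho(t)$ is separable.*

*(b) If $r\le r_0$, then $\rho(t)$ is separable if and only if its negativity vanishes.*

*Proof.* For $r\le1/2$ we have $\alpha_{n-1}\beta_n\ge(1-r)^2\ge r^2\ge c_n^2$, so (a) follows from (b).

For (b), assume (5) and $r>0$. Extend the sequence by $z_n=\varepsilon$ for $n<0$, and put

$$X_n=\min(1-z_n,\,1-r^2),\qquad Y_n=\min(1+z_n,\,1-r^2).$$

We need two inequalities. The first is

$$X_{n-1}Y_{n+1}\ge c_n^2 .\tag{7}$$

If neither factor equals $1-r^2$, this is (5). Otherwise the product is at least $(1-r)(1-r^2)\ge r^2$. The second is

$$W_n:=\sqrt{X_n(1+z_n-Y_n)}+\sqrt{Y_n(1-z_n-X_n)}\ \ge\ \sqrt2\,c_n .\tag{8}$$

By symmetry take $z=z_n\ge0$. For $z\ge r^2$, squaring reduces (8) to $(z-r^2)(z+1)\ge0$. For $z\le r^2$, it reduces to $(1-r^2)\sqrt{r^4-z^2}\ge r^4-z^2$, which holds because $r^2\le1/2$.

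We can therefore define $\chi_n\in[0,\pi/2]$ and $\phi_n\in[\pi/4,\pi/2]$ by

$$\cos\chi_n=c_n/\sqrt{X_{n-1}Y_{n+1}},\qquad \cos\phi_n=c_n/W_n.$$

For each $n$ take a separate copy of $\mathbb R^4$. In it choose unit vectors $e,e'$ at angle $\chi_n$. Choose unit vectors $w,w'$ orthogonal to both, with

$$\langle w,w'\rangle=-\cot\phi_{n-1}\cot\phi_{n+1}\cos\chi_n\in[-1,0].$$

In this copy define

$$\begin{aligned}
x'_{n-1}&=\sqrt{X_{n-1}}\;e, & y'_{n-2}&=\sqrt{1+z_{n-1}-Y_{n-1}}\,(\cos\phi_{n-1}\,e+\sin\phi_{n-1}\,w),\\
y''_{n}&=\sqrt{Y_{n+1}}\;e', & x''_{n+1}&=\sqrt{1-z_{n+1}-X_{n+1}}\,(\cos\phi_{n+1}\,e'+\sin\phi_{n+1}\,w').
\end{aligned}$$

Then $\langle x'_{n-1},y''_n\rangle=c_n$ and $\langle x''_{n+1},y'_{n-2}\rangle=0$.

In the orthogonal sum of the copies set $x_n=x_n'+x_n''$ and $y_n=y_n'+y_n''$. Their squared norms are $\alpha_n$ and $\beta_n$. Moreover,

$$\langle x_n,y_{n-1}\rangle=W_n\cos\phi_n=c_n=\langle x_{n-1},y_n\rangle,$$

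and all other products $\langle x_n,y_k\rangle$ vanish. Lemma 1 applies. ∎

Once the filter is removed, part (a) also follows from Johnston's theorem on separability from spectrum [14]. Theorems 2 and 4 will show that $1/2$ is sharp for every $l$. Thus a resonant atom at rest never becomes entangled with the field **if and only if**

$$\frac1{1+3q^l}\le C_g\le\frac{3}{3+q^l}.\tag{9}$$

For $l=1$ this is the all-time PPT region of [6], which therefore contains no bound entanglement. For $m=1$ and $l=2$, the negativity was observed in [7] to be small when $C_g>0.5$. The exact separable range is $4/7\le C_g\le12/13$.

### The atomic motion

For larger $r$ the steps $d_n=z_{n+1}-z_n$ control the entanglement.

**Lemma 2.** *Let $r<1$.*

*(a) If $d_{n-1}<-\eta$ and $d_n<-\eta$, then (5) fails on link $n$.*

*(b) If $-\eta\le d_n\le3\eta$ for all $n\ge0$, then every $R_K$ is separable.*

*(c) In (b), the condition on $d_0$ may be replaced by (5) on link 1.*

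*Proof.* In case (a), $0\le\alpha_{n-1}<r-z_n$ and $0\le\beta_n<r+z_n$, so $\alpha_{n-1}\beta_n<c_n^2$.

For (b), take $\nu>0$ and put $A_n=\beta_n/\nu$, $B_n=\alpha_n/\nu$. In $L^2((0,\infty)^2)$ define

$$\psi_n(s,s')=\left[\frac{s^{A_n-1}s'^{\,B_n-1}e^{-s-s'}}{\Gamma(A_n)\Gamma(B_n)}\right]^{1/2},\qquad x_n=\sqrt{\nu s'}\,\psi_n,\qquad y_n=\sqrt{\nu s}\,\psi_n .\tag{10}$$

The squared norms are $\alpha_n$ and $\beta_n$. The mixed products are symmetric in $n,k$:

$$\langle x_n,y_k\rangle=\nu\,h(A_n,A_k)\,h(B_n,B_k),\qquad h(A,A')=\frac{\Gamma\big((A+A'+1)/2\big)}{\sqrt{\Gamma(A)\Gamma(A')}}.$$

The derivative of $\ln h(A,A+d)^2$ in $d$ is $\Psi(A+\frac{d+1}2)-\Psi(A+d)$, where $\Psi$ is the increasing digamma function. So $h(A,A+d)$ increases for $d<1$ and decreases for $d>1$. For $A>1$,

$$h(A,A-1)^2=A-1,\qquad h(A,A+3)^2=\frac{A(A+1)}{A+2}>A-1 .$$

It follows that

$$h(A,A+d)^2\ge A-1\qquad(-1\le d\le3,\ A+d>0),\tag{11}$$

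which is trivial for $A\le1$.

Now choose $\nu=\eta$, so that $A_n,B_n\ge1$. We have $A_n=A_{n-1}+d_n/\eta$ and $B_{n-1}=B_n+d_{n-1}/\eta$. Hence

$$\langle x_n,y_{n-1}\rangle^2\ge\eta^2(A_{n-1}-1)(B_n-1)=(r+z_n)(r-z_n)=c_n^2 ,$$

and Lemma 1 gives (b).

For (c), keep (10) for $n\ge1$ and change $\psi_0$. If $c_1=0$, take $\psi_0=0$. Otherwise $B_1>1$, and we take $\psi_0=(c_1/\beta_1)\sqrt{s/s'}\,\psi_1$. The symmetry in (6) is preserved, and $x_0=(c_1/\beta_1)y_1$. Thus $\langle x_0,y_1\rangle=c_1$, and $\|x_0\|^2=c_1^2/\beta_1\le\alpha_0$ by (5). Finally,

$$\|y_0\|^2=\frac{c_1^2}{\beta_1^2}\,\frac{\eta A_1(A_1+1)}{B_1-1}=\frac{\eta(A_0-1)(A_1+1)}{A_1}\le\eta A_0=\beta_0,$$

because $d_1\ge-\eta$ means $A_0-1\le A_1$. ∎

At resonance the motion enters only through $\tau$. We define the onset area $\tau_b$ as the infimum of the values of $|\tau|$ at which $\rho$ is entangled. Write $\operatorname{sinc}u=\sin u/u$ and $s_0=-\min\operatorname{sinc}\approx0.217$.

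**Theorem 2.** *Let $l=1$ and $\Delta=0$.*

*(a) For $\varepsilon\ge0$ and $|\tau|\le1$, the state is separable if and only if*

$$\varepsilon^2\sin^2 2\tau\le(1-\varepsilon)\big(1+\varepsilon\cos2\sqrt2\,\tau\big).\tag{12}$$

*(b) For every $\varepsilon\ge0$, entanglement and negativity have the same onset. For $\varepsilon\ge0.55$, $\tau_b$ is the infimum of the positive $\tau$ that violate (12).*

*(c) For $\varepsilon\ne0$, $\tau_b^2\ge\eta/(2r)$. Moreover, $\tau_b^2\sim\eta/2$ as $\varepsilon\to1$, and $\tau_b^2\sim\eta/(2s_0)$ as $\varepsilon\to-1$.*

*(d) For each $r>1/2$, the negativity is positive at all sufficiently large $|\tau|$. There is a constant $\tau_1$ such that, for $|\tau|\ge\tau_1$ and every $\varepsilon$, zero negativity implies separability.*

*Proof.* Take $\tau\ge0$. Since $\theta_n=2\tau\sqrt n$,

$$d_n=-2\tau^2\varepsilon S_n,\qquad S_n=\int_n^{n+1}\operatorname{sinc}(2\tau\sqrt u)\,du .\tag{13}$$

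(a) Inequality (12) is (5) on link 1, so it is necessary. For $\varepsilon=1$ it forces $\tau=0$, so we may assume $\varepsilon<1$.

The function sinc decreases on $[0,\pi]$ and lies in $[-1/\pi,1/(2\pi)]$ beyond $\pi$. For $\tau\le1$ we have $2\sqrt2\,\tau<\pi$, and therefore

$$S_0\ge S_1\ge\tfrac12(\cos2-\cos2\sqrt2)>0.26>\tfrac1{2\pi},\qquad -2S_1\le S_n\le S_1\quad(n\ge1).$$

Since $d_0\le d_1$, inequality (12) and Lemma 2(a) give $d_1\ge-\eta$. Hence $-\eta\le d_n\le2\eta$ for all $n\ge1$, and Lemma 2(c) proves separability.

(b) For $\varepsilon\le0.55$, use Theorem 1(b). At $\tau=1$ and $\varepsilon=0.55$, the left side of (12) exceeds $0.24$ and the right side is below $0.22$. The violation grows with $\varepsilon$. So for $\varepsilon\ge0.55$ the onset lies in the range covered by (a).

(c) The first bound follows from $|d_n|\le2\tau^2r$ and Lemma 2(b). Expanding (12) gives the limit $\varepsilon\to1$.

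Now let $\varepsilon=-r$ with $\eta$ small. Suppose $2\tau^2rs_0=(1+\delta)\eta$ with $\delta>0$ fixed. Near the minimum of sinc, two consecutive steps are then below $-\eta$, so the state is entangled. It remains to prove separability when $0<2\tau^2rs_0\le\eta$.

By (13), both steps $d_{n-1},d_n$ of link $n$ lie in $[0,5\eta]$ if $\theta_{n+1}\le\pi$. They lie in $[-\eta,2\eta]$ if $\theta_{n-1}\ge5/2$. The number of links satisfying both conditions is at least a constant times $1/\eta$.

Watson's inequality [15] states that $h(A,A)^2>A-\frac14$ for $A>\frac14$. Also,

$$h(A,A+2)^2=\frac{(A+\frac12)^2}{A(A+1)}\,h(A,A)^2\ge h(A,A)^2.$$

Hence $h(A,A+d)^2\ge A-\frac14$ for $0\le d\le2$. For $\nu\in\{\eta,3\eta\}$, on any link whose two steps lie in $[0,2\nu]$, the vectors (10) therefore satisfy

$$\langle x_n,y_{n-1}\rangle^2\ge(r+z_n+\tfrac\eta4)(r-z_n+\tfrac\eta4)\ge(1+\tfrac\eta2)\,c_n^2 .\tag{14}$$

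So $\nu=3\eta$ works in the first region, and $\nu=\eta$ works in the second by (11). Both have the margin (14) in the overlap.

Join the two families by

$$x_n=\cos\varphi_n\,x_n^{(3\eta)}\oplus\sin\varphi_n\,x_n^{(\eta)},$$

and likewise for $y_n$. Here $\varphi_n$ rises linearly from $0$ to $\pi/2$ across the overlap. The lower bound (14) is multiplied by $\cos^2(\varphi_n-\varphi_{n-1})=1-O(\eta^2)$, which the margin absorbs. Thus (6) holds.

(d) Suppose that, modulo $2\pi$,

$$(\theta_{n-1},\theta_n,\theta_{n+1})=\begin{cases}(0,\pi/2,\pi),&\varepsilon>0,\\ (\pi,3\pi/2,2\pi),&\varepsilon<0.\end{cases}\tag{15}$$

Then $\alpha_{n-1}\beta_n-c_n^2=1-2r$. For $r>1/2$, every triple close enough to (15) violates (5).

Fix a small $\delta>0$. The increments $\theta_{n+1}-\theta_n=2\tau/(\sqrt n+\sqrt{n+1})$ lie in $[\pi/2+\delta,\pi/2+2\delta]$ on a run of indices whose length grows like $\tau^2$. On that run, $\theta_{n+4}-\theta_n-2\pi\in[4\delta,8\delta]$. For large $\tau$, some triple is therefore within $10\delta$ of (15). This proves the first statement.

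Choose $\tau_1$ so that it applies to $\varepsilon=\pm r_0$. The partial transpose of $R$ is $1$ plus $\varepsilon$ times a fixed operator, so negativity persists for $r>r_0$. Theorem 1(b) covers $r\le r_0$. ∎

For the standing wave of [7], $f=\sin(pgt)$ and $\tau=(1-\cos pgt)/p$. If $p\ge2$ and $\varepsilon\ge0$, condition (12) decides separability throughout the evolution. With the values $m=1$ and $C_g=0.2$ used there, it reads $49\sin^22\tau\le18+14\cos2\sqrt2\,\tau$, giving $\tau_b\approx0.39$. The state is thus separable on whole intervals around $gt=2k\pi/p$. For $p\ge6$ it never becomes entangled.

Part (c) shows that every mixed diagonal atomic state stays separable from the field for a finite time. This corrects the statement in [6] that negativity appears instantaneously outside (9). It also disproves the short-time claim of [8]. The argument there infers entanglement of a mixture from that of one component, which is not valid. The static $2\times4$ example of [8] is unaffected.

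### The detuning

Motion and detuning together can generate entanglement that the negativity misses.

**Theorem 3.** *Let $l$ be odd and $\sqrt3/2<r<1$. There are a continuous periodic mode function with $|f|\le1$, a detuning and a time at which $\rho(t)$ is entangled and PPT.*

*Proof.* We first construct a target sequence and then show how to reach it.

Let $u_0\in(0,\frac12)$ solve $r^2=1-u_0+u_0^2$, and take $u$ slightly larger than $u_0$. Put $\zeta=\sqrt{r^2-(1-u)^2}$ and $c=\sqrt{r^2-u^2}$. In the ladder $j=0$ set

$$(z_1,\dots,z_7)=\Big(-r,\ \ 1-\frac{c^2}{1+\zeta},\ \ u,\ \ \zeta,\ \ -u,\ \ \frac{c^2}{1-\zeta}-1,\ \ r\Big).\tag{16}$$

Set $z_n=\varepsilon$ elsewhere and in all other ladders. At $u=u_0$ we have $z_2=z_4=z_6=\sqrt{u_0}<r$. Thus $z_2,\dots,z_6$ lie strictly inside $(-r,r)$ for $u$ near $u_0$.

Condition (5) holds with equality on links 3, 4 and 5. On links 2 and 6 its right side is $(1+r)(1+u)>1$. On all other links $c_n=0$ and the right side is at least $\eta^2$. So the target is PPT.

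Suppose (6) holds. Equality in the Cauchy–Schwarz inequality on the three saturated links gives

$$x_2=\frac c{\beta_3}\,y_3,\qquad x_3=y_4,\qquad x_4=\frac c{\beta_5}\,y_5,\qquad \langle x_n,y_{n-1}\rangle=c_n\quad(n=3,4,5).$$

Here $c_3=c_5=c$ and $c_4=1-u$. Consequently $\langle x_3,y_2+x_5\rangle=2c$, and

$$\langle y_2,x_5\rangle=\langle x_2,y_5\rangle=\frac{\beta_5}{\beta_3}\,c_4=\frac{c^2(1-u)}{1-\zeta^2}.$$

We also have $\|x_3\|^2\le1-u$ and $\|y_2\|^2,\|x_5\|^2\le1+u$. Applying Cauchy–Schwarz to $x_3$ and $y_2+x_5$ gives

$$0\le1-u^2+\frac{c^2(1-u)^2}{1-\zeta^2}-2c^2=(1-r^2)\Big(1-\frac{c^2}{1-\zeta^2}\Big).$$

This is equivalent to $r^2\le1-u+u^2$, which is false for $u_0<u<\frac12$. The target is therefore entangled.

Now raise $z_4$ slightly, then lower $z_2$ and raise $z_6$ slightly, so that (5) is strict on every link. Entanglement of a finite truncation is an open condition, so it survives. The margin in (5) is now uniform in $n$. Every sequence uniformly close to this target is therefore PPT and entangled.

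It remains to approximate the target angles $\theta_n^*\in[0,\pi]$ uniformly. Only finitely many of them are nonzero. In the frame rotating with the coupling, (2) becomes

$$\tfrac\Delta2\big[\sigma_z\cos2\Omega_n\tau(t)+\sigma_y\sin2\Omega_n\tau(t)\big],$$

whose norm is independent of $n$. Let $\tau(t)$ have period $T$, with $\tau(0)=0$, and define

$$F(\xi)=T^{-1}\int_0^Te^{i\xi\tau(t)}dt.$$

Choose $\Delta=\Lambda/(MT)$ with $M$ an integer. The one-period propagator differs from the exponential of the integrated Hamiltonian by $O(\Lambda^2/M^2)$. After $M$ periods the two frames coincide, and

$$U_n=\exp\Big\{-\tfrac{i\Lambda}2\big[\sigma_z\operatorname{Re}F(2\Omega_n)+\sigma_y\operatorname{Im}F(2\Omega_n)\big]\Big\}+O(\Lambda^2/M)\tag{17}$$

uniformly in $n$. So it suffices to make $\Lambda F(2\Omega_n)$ uniformly close to $i\theta_n^*$.

The numbers $\Omega_n$ from all ladders are distinct, are at least 1, and tend to infinity. Choose a smooth, real, odd, compactly supported $\Theta$ with $\Theta(2\Omega_n)=\theta_n^*$. Let $G$ be the real odd Schwartz function with $\int e^{i\xi s}G(s)\,ds=i\Theta(\xi)$. Take $C>\pi\sup_s(1+s^2)|G(s)|$, $b\ge1$ and $\Lambda=Cb$. Then

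$$\mu(s)=\frac{b}{\pi(b^2+s^2)}+\frac{G(s)}{\Lambda}$$

is a positive probability density, and

$$\Lambda\int e^{i\xi s}\mu(s)\,ds=Cb\,e^{-b|\xi|}+i\Theta(\xi).$$

For large $b$ the first term is uniformly small on $\xi\ge2$.

Let $\tau(t)$ sweep $[-S,S]$ back and forth with speed proportional to $1/\mu(\tau)$. Smooth the turning points over short time intervals. For large $S$, the distribution of $\tau$ over a period is arbitrarily close to $\mu$ in total variation. Hence $F$ is uniformly close to the Fourier transform of $\mu$. Stretch the period until $|\dot\tau|\le g$, and put $f=(\dot\tau/g)^{1/l}$. Taking $M$ large in (17) completes the proof. ∎

### The transition photon number

**Theorem 4.** *Let $\Delta=0$ and $r>1/2$.*

*(a) For $l=2$,*

$$\tfrac12\big(r^{-1/2}-1\big)\le\tau_b\le\tfrac14\arcsin(\eta/r).$$

*In particular, $\tau_b=\eta/4+O(\eta^2)$.*

*(b) For every $l\ge3$, $\tau_b=0$. For odd $l\ge3$, the negativity is positive at every $\tau\ne0$. For even $l\ge6$, it is positive whenever $\tau/\pi$ is irrational.*

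*Proof.* Take $\tau>0$.

(a) At photon number $k$ the coupling is $\Omega(k)=\sqrt{k(k-1)}$. It satisfies

$$\Omega(k+2)-\Omega(k)\le2+\frac1{k+1},\qquad \Omega(k+2)^2-\Omega(k)^2=4k+2 .$$

We use $|\cos\theta-\cos\theta'|\le\min(|\theta-\theta'|,\frac12|\theta^2-\theta'^2|)$, taking the first bound when $k+1\ge1/(2\tau)$ and the second otherwise. This gives $|d_n|\le r(4\tau+4\tau^2)$. Lemma 2(b) yields the lower bound.

In the ladder $j=0$ we have $\theta_n=4\tau n-\tau+o(1)$. Therefore

$$\alpha_{n-1}\beta_n-c_n^2=1-2\varepsilon\sin\theta_n\sin4\tau-r^2\cos^24\tau+o(1).$$

For irrational $\tau/\pi$ the angles $\theta_n$ are dense modulo $2\pi$. The lower limit of this expression is then $(1-r|\sin4\tau|)^2-r^2$. It is negative when $|\sin4\tau|>\eta/r$, which gives the upper bound.

(b) In the ladder $j=0$, $\theta_n$ equals $2\tau(ln)^{l/2}$ times a convergent power series in $1/n$ with constant term 1. Let $D$ be the forward difference. Consider a nonzero integer combination $k_0\theta_n+k_1D\theta_n+k_2D^2\theta_n$, and let $k_i$ be its first nonzero coefficient. The combination has an expansion of the same kind, with leading power $n^{l/2-i}$.

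We use two standard results [16].

- A sequence $w(n)$ is equidistributed if some derivative $w^{(k)}(s)$ tends monotonically to zero for large $s$ while $s|w^{(k)}(s)|\to\infty$. This covers odd $l$ whenever $l/2-i>0$.
- A nonconstant polynomial with irrational leading coefficient, plus an $o(1)$ term, is equidistributed modulo 1. After division by $2\pi$, this covers even $l$ whenever $l/2-i>0$ and $\tau/\pi$ is irrational.

Assume from now on that $\tau/\pi$ is irrational if $l$ is even. By Weyl's criterion, $(\theta_n,D\theta_n,D^2\theta_n)$ is equidistributed modulo $2\pi$ for $l\ge5$. For $l=3,4$ the first two components are equidistributed, while $D^2\theta_n$ tends to $0$ and $64\tau$ respectively.

The pattern (15) is thus approached arbitrarily closely for $l\ne4$. For $l=4$ it is approached to within $O(\tau)$, which suffices for small $\tau$. In each case (5) fails. ∎

For odd $l\ge3$ at resonance, Theorems 1 and 4 solve the problem completely. For any motion, **the state is entangled if and only if $|\varepsilon|>1/2$ and $\tau(t)\ne0$.**

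## 4. Conclusion

We have obtained an exact separability criterion for the moving multi-photon JCM with a thermal field and a diagonal mixed atom. The temperature and the atomic populations affect separability only through $\varepsilon$. No motion or detuning creates entanglement when $|\varepsilon|\le1/2$, and this bound is sharp for every $l$. In the resonant one-photon model with a hotter atom, entanglement begins exactly when the negativity does. As the atom becomes pure, the onset area scales as $\sqrt\eta$ for $l=1$ and as $\eta$ for $l=2$. For $l\ge3$ it is zero above the threshold. Bound entanglement can be generated from thermal light with a strongly polarized atom, a detuning and a specially designed mode function.

Two questions remain open. The least polarization that permits bound entanglement lies between $r_0$ and $\sqrt3/2$ for odd $l$, and we do not claim that either bound is optimal. We also have not decided whether a purely sinusoidal mode can produce bound entanglement outside the ranges treated above.
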